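\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vol}{\mathrm{Vol}^{(n)}_{k,\ell}}
\newcommand{\sd}{s_\dagger}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uniform volume asymptotics for the bead model]{Kasteleyn theory on twisted tori and uniform volume asymptotics for the bead model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider interlacing bead configurations on $n$ circular strings, with $k$ beads per string and occupation number $\ell$. Johnston expressed their partition function through Fredholm determinants, and found the asymptotics of their volume when $k$ and $\ell$ are proportional to $n$. We extend his Kasteleyn theorem to all semi-discrete tori, twisted or not, with one product formula for each of a family of lattice directions. We then determine the volume up to a factor $1+o(1)$ along every sequence of tori, densities and tilts for which the number $N$ of beads diverges. Outside a dilute regime the answer is a single saddle point formula, built from the surface tension by a convolution with the logistic density. For tilts bounded away from $0$ and $1$ its relative error is $O(1/N)$ whatever the shape of the torus, and this order is optimal. In the dilute regime we find an explicit scaling function. As consequences we obtain sharp ranges of validity for Johnston's asymptotic formula and for the free energy formula.
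\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Interlacing and volumes}
Two discrete sets of real numbers \textbf{interlace} if their points alternate. A \textbf{bead configuration} is a subset of $\R\times\Z$ whose restrictions to any two neighbouring strings $\R\times\{h\}$ and $\R\times\{h+1\}$ interlace. Such configurations describe the local structure of Gelfand--Tsetlin patterns and Young tableaux \cite{Bou,JP,Sun}.

In \cite{J}, Johnston developed a continuous Kasteleyn theory for bead configurations on the torus $\T_n=[0,1)\times\Z_n$. He used it to compute the volume $\Vol$ of the configurations with $k$ beads per string and occupation number $\ell$. Put $p=k/n$, $\tau=\ell/n$ and $\cP(q)=\prod_{j\ge1}(1-q^j)^{-1}$, and define $\mathcal E_{n,k,\ell}$ by
\begin{equation}\label{eq:J}
k^{nk}\Vol=\Big(\frac{e\sin\pi\tau}{\pi}\Big)^{nk}\frac{e^{p\pi^2/6}}{\sqrt{2\pi p}}\,\big|\cP(e^{2\pi i\omega_0})\big|^2\,e^{\mathcal E_{n,k,\ell}},\qquad \omega_0=\pi p(\cot\pi\tau+i).
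\end{equation}
Theorem 1.4 of \cite{J} says that $\mathcal E_{n,k,\ell}\to0$ when $k$ and $\ell$ grow proportionally to $n$. This confirmed a free energy formula predicted by Shlyakhtenko and Tao \cite{ST}.

Our goal is to find the asymptotics of the volume under the sole assumption that the number of beads diverges. Outside the proportional regime, the exact formula of \cite{J} can be a sum with enormous cancellation. The remedy is to cut the torus along its shortest closed curve, for a metric that depends on the density and the tilt. That curve need not be horizontal or vertical, so we need a Kasteleyn theorem for other directions. It then costs nothing to let the torus be twisted.

\subsection{Bead configurations on twisted tori}
Let $\Lambda\subset\R\times\Z$ be the lattice with basis $(L,0),(\delta,n)$, where $L>0$, $\delta\in\R$ and $n\ge1$. Every lattice in $\R\times\Z$ has this form. The torus $(\R\times\Z)/\Lambda$ consists of $n$ strings of length $L$, glued with a twist $\delta$, and has area $A=nL$. We exclude the case $(0,1)\in\Lambda$, in which strict interlacing is impossible.

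A nonempty bead configuration on the torus is a $\Lambda$-invariant set of points $(t_{h,j},h)$, $h,j\in\Z$, with $t_{h,j}<t_{h+1,j}<t_{h,j+1}$. There are then integers $k\geq1$ and $\ell$ with $t_{h,j+k}=t_{h,j}+L$ and $t_{h+n,j}=t_{h,j+\ell}+\delta$. As in \cite{J}, the segments $[t_{h,j},t_{h+1,j})\times\{h+1\}$ are called \textbf{occupied}. Let $\Theta$ be the total occupied length on the torus and $N=nk$ the number of beads. The \textbf{type} of the configuration is
\[
\nu=(\Theta,N)=\ell\,(L,0)+k\,(\delta,n)\in\Lambda .
\]
Its \textbf{tilt} is $\tau=\Theta/A\in(0,1)$ and its \textbf{density} is $\rho=N/A$.

Let $V(\nu)$ be the $N$-dimensional Lebesgue measure of the set of unordered configurations of type $\nu$. We put $V(\ell L,0)=\binom n\ell$ for $0\le\ell\le n$, and $V=0$ at all other points of $\Lambda$. For $L=1$ and $\delta=0$ the torus is $\T_n$, and $V(\ell,nk)=\Vol$.

\subsection{Partition functions and volumes}
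Let $\varepsilon(\nu)=1$ if $\nu\in2\Lambda$ and $\varepsilon(\nu)=-1$ otherwise. For a homomorphism $\chi:\Lambda\to\C^*$ define
\[
P(\chi)=\sum_{\nu\in\Lambda}\varepsilon(\nu)V(\nu)\chi(\nu)^{-1}.
\]
The series converges because $V(\nu)\le A^N/N!$ for $N\ge1$. The partition function is the usual combination of four such terms:
\[
Z(\lambda,T):=\sum_\nu V(\nu)e^{-\lambda\Theta}T^N=\frac12\Big(-P(\chi)+\sum_{\chi'}P(\chi'\chi)\Big).
\]
Here $\chi(\Theta,N)=e^{\lambda\Theta}T^{-N}$, and $\chi'$ runs over the three nontrivial homomorphisms $\Lambda\to\{\pm1\}$.

For $z\in\C^*$ let $\chi_z(t,h)=e^{tz}z^{-h}$. Call a basis $\gamma=(t,h)$, $\tilde\gamma=(\tilde t,\tilde h)$ of $\Lambda$ \textbf{oriented} if $t\tilde h-\tilde th=A$. Our first result is the Kasteleyn theorem.

\begin{thm}\label{thm:kast}
Let $\gamma,\tilde\gamma$ be an oriented basis with $\gamma=(L,0)$ or $0\le t<A$. Then
\begin{equation}\label{eq:kast}
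P(\chi)=\Pi_h\prod_{z:\ \chi_z(\gamma)=\chi(\gamma)}\Big(1-\frac{\chi_z(\tilde\gamma)}{\chi(\tilde\gamma)}\Big),
\qquad
\Pi_h=\begin{cases}1&h<0,\\ (1-\chi(L,0)^{-1})^n&h=0,\\ (-\chi(L,0))^{-n}&h>0,\end{cases}
\end{equation}
where solutions $z$ are counted with multiplicity. When $h=0$, the product is ordered by $|\im z|$, and the case $\chi(L,0)=1$ is understood by continuity.
\end{thm}

On $\T_n$, the choice $\gamma=(1,0)$ gives the Fredholm determinants of \cite[Theorem 1.1]{J}, and the choice $\gamma=(0,-n)$ gives the finite products of \cite[Theorem 1.2]{J}.

We turn to volumes. Fix $\nu\in\Lambda\cap((0,A)\times(0,\infty))$. The prediction of the surface tension for $\log V(\nu)$ is
\[
S(\Theta,N)=N\log\frac{eA\sin(\pi\Theta/A)}{\pi N}.
\]
Define a norm on $\R^2$ by
\[
\|(t,h)\|=|tz_0-h|,\qquad z_0=\pi\rho(\cot\pi\tau+i).
\]
Let $\gamma$ be a shortest nonzero vector of $\Lambda$, complete it to an oriented basis, and put
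\begin{equation}\label{eq:omega}
\omega=\frac{\tilde tz_0-\tilde h}{tz_0-h},\qquad q=e^{2\pi i\omega},\qquad\text{so that}\quad \im\omega=\frac{\pi N}{\|\gamma\|^2}\ge\frac{\sqrt3}2 .
\end{equation}
We take the Legendre transform of $S$ in the direction $\gamma$, and convolve it with the logistic density $\kappa$:
\begin{equation}\label{eq:Psi}
\psi(s)=\sup_j\{S(\nu+j\gamma)-sj\},\qquad \Psi(\lambda)=\int_\R\psi(s)\kappa(s-\lambda)\,ds,\qquad \kappa(s)=\frac1{4\cosh^2(s/2)}.
\end{equation}
The supremum is over real $j$ with $\nu+j\gamma\in(0,A)\times(0,\infty)$. We shall see that $\Psi$ is finite and strictly convex, and has a minimiser $\lambda_*$.

Finally, let $\bar\tau=\min(\tau,1-\tau)$. Put $\bar\nu=\nu$ if $\tau\le1/2$, and $\bar\nu=(A,0)-\nu$ otherwise. Let $d$ be the largest integer with $\bar\nu\in d\Lambda$. On $\T_n$ we have $d=\gcd(k,\min(\ell,n-\ell))$. The \textbf{effective size} of the system is
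\[
\cN=d+N\sin^2\pi\tau .
\]

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that, for every lattice $\Lambda$ and every type $\nu$ with $\cN\ge C$,
\begin{equation}\label{eq:main}
V(\nu)=|\cP(q)|^2\,\frac{e^{\Psi(\lambda_*)}}{\sqrt{2\pi\Psi''(\lambda_*)}}\,\big(1+O(1/\cN)\big).
\end{equation}
The implied constant is universal.
\end{thm}

The order $1/\cN$ cannot be improved. Indeed, on $\T_2$ with $\ell=1$ we have $V=2/N!$ and $\Psi(\lambda)=e^{\lambda/2}-N\lambda/2$ for $\gamma=(0,-2)$, so \eqref{eq:main} reduces to Stirling's formula. Oblique directions occur already on $\T_n$: if $k=\ell=o(n)$, the shortest vector is $\pm(1,n)$.

If $N\to\infty$ while $\cN$ stays bounded, then $d=O(1)$ and $\bar\tau=O(N^{-1/2})$. We call this the \textbf{dilute regime}. For $a>0$, $\vartheta\in\R$ and $\re\mu<0$, let $D_{a,\vartheta}(\mu)$ be the coefficient of $y^0$ in
\[
\prod_{x\in\Z+1/2}\Big(1+y\,e^{2\pi i\vartheta x-a\sqrt{-2(\mu+2\pi ix)}}\Big)\Big(1+y^{-1}e^{-2\pi i\vartheta x-a\sqrt{-2(\mu+2\pi ix)}}\Big),
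\]
with principal square roots. It is even and $1$-periodic in $\vartheta$. With $\mathrm{Li}_{3/2}(x)=\sum_{j\ge1}x^j/j^{3/2}$, set
\[
\mathcal B_d(a,\vartheta)=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big\{-d\mu-\frac a{\sqrt{2\pi}}\mathrm{Li}_{3/2}(-e^\mu)\Big\}D_{a,\vartheta}(\mu)\,d\theta,\qquad \mu=-\log(2+a)+i\theta .
\]

\begin{thm}\label{thm:dilute}
Suppose that $N\to\infty$ and $\cN$ stays bounded. Complete $\bar\nu/d=(t,h)$ to a basis of $\Lambda$ by a vector $(\tilde t,\tilde h)$, and put $\vartheta=\tilde t/t$ and $a=d^{3/2}/(\bar\tau\sqrt N)$. Then
\[
V(\nu)=(e\bar\tau/\rho)^N\,\mathcal B_d(a,\vartheta)\,(1+o(1)),
\]
and $a^{-d}\mathcal B_d(a,\vartheta)$ is eventually bounded away from $0$ and $\infty$.
\end{thm}

Every sequence with $N\to\infty$ has a subsequence covered by Theorem \ref{thm:main} with $\cN\to\infty$, or by Theorem \ref{thm:dilute}. The two theorems thus settle the whole range, although in the dilute regime we give no rate of convergence.

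They also tell us how far the formulas of \cite{J} reach. Let $\eta(\omega)=e^{\pi i\omega/12}/\cP(e^{2\pi i\omega})$ be the Dedekind function.

\begin{cor}\label{cor:eta}
There is a universal $K$ such that, whenever $\|\gamma\|\sin\pi\tau\ge K$,
\begin{equation}\label{eq:eta}
V(\nu)=\frac{e^{S(\nu)}}{\sqrt{2\im\omega}\,|\eta(\omega)|^2}\exp\Big\{O\Big(\frac N{\|\gamma\|^4\sin^2\pi\tau}\Big)\Big\}.
\end{equation}
On $\T_n$, let $n,k\to\infty$ and $\ell/n\to\tau\in(0,1)$. Then $\mathcal E_{n,k,\ell}=O_\tau(k/n^3+n/k^3)$, and
\[
\mathcal E_{n,k,\ell}=\begin{cases}\big(\frac{\pi^4}{180}+o(1)\big)\,k/n^3&\text{if }k/n\to\infty,\\[2pt]
\big(\frac1{180}\sin^4(\pi\tau)(18\cos^2\pi\tau-7)+o(1)\big)\,n/k^3&\text{if }k/n\to0.\end{cases}
\]
Thus $\mathcal E_{n,k,\ell}\to0$ if $n^{1/3}\ll k\ll n^3$, and for $\cos^2\pi\tau\ne7/18$ this condition is necessary.
\end{cor}

\begin{cor}\label{cor:free}
Let $1\le\ell\le n-1$ and $nk\to\infty$. Then
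\[
\frac1{nk}\log\big\{k^{nk}\Vol\big\}-\log\frac{e\sin(\pi\ell/n)}\pi\to0
\quad\text{if and only if}\quad \min\Big(n,\frac k{\sin(\pi\ell/n)}\Big)\to\infty .
\]
\end{cor}

\subsection{Further discussion of related work}
The closest earlier work is \cite{J}, with its discrete companion \cite{J2}. Theorem 4.1 of \cite{J} states a version of \eqref{eq:J} for $p,\bar\tau\ge n^{-1/4}$. Its error term $O(n^{-cp\tau})$ is small only when $p\tau\log n$ is large, and Corollary \ref{cor:eta} shows that an upper bound on $p$ must be understood there. In the proportional regime our error is $O(n^{-2})$. Johnston and Prochno \cite{JP} use the case $k=n$ to compute the surface tension of Gelfand--Tsetlin patterns.

For dimers with fixed weights on skew tori of bounded shape, Kenyon, Sun and Wilson \cite{KSW} found the factor $(2\im\omega)^{-1/2}|\eta(\omega)|^{-2}$ that appears in \eqref{eq:eta}; see also \cite{BdT,Dub}. The point of Theorem \ref{thm:main} is that both the shape and the slope may degenerate. In the discrete setting the characteristic polynomial of a torus is a finite product \cite{KOS,KSW}, and changing the basis of the lattice is immediate. Theorem \ref{thm:kast} is our substitute for this.

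Several of our tools are borrowed. The determinant that detects interlacing is due to Warren \cite{War}, and was used on the circle in \cite{MOW} and \cite[Lemma 3.3]{J}; Section \ref{sec:string} adapts that argument. The expansion around a filled Fermi sea, the role of the Fermi--Dirac weight and the resulting correction $\pi\im\omega/6$ are standard in physics \cite{Aff,BCN}. For $k=1$ and $\gamma=(1,0)$, the saddle point factor in \eqref{eq:main} is Daniels' approximation \cite{Dan} for sums of uniform variables. The polylogarithm and square roots of Theorem \ref{thm:dilute} also occur for TASEP on a ring \cite{BL,DL}.

\subsection{Overview}
The rest of the article is organised as follows.
\begin{itemize}
\item In Section \ref{sec:kast} we prove Theorem \ref{thm:kast}.
\item In Section \ref{sec:exact} we write $V(\nu)$ as an exact integral involving $e^\Psi$, and bound the remaining factor.
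\item In Section \ref{sec:main} we prove Theorem \ref{thm:main}.
\item In Section \ref{sec:dilute} we prove Theorem \ref{thm:dilute}.
\item In Section \ref{sec:cor} we deduce the two corollaries.
\end{itemize}
We write $c,C$ for positive universal constants that may change from line to line. Unless stated otherwise, the constants in $O(\cdot)$ and $\asymp$ are universal too. The upper half-plane is $\HH$, and $e_m$ is the $m$th elementary symmetric function.

\section{Kasteleyn theory on twisted tori: proof of Theorem \ref{thm:kast}}\label{sec:kast}

\subsection{The direction of the strings}\label{sec:string}
We first prove \eqref{eq:kast} for $\gamma=(L,0)$. Since $\delta$ may be changed by multiples of $L$, we may take $\tilde\gamma=(\delta,n)$. Write $\alpha=\chi(L,0)\ne1$ and $\beta=\chi(\delta,n)$. Fix $k\ge1$ and choose $\lambda\in\C$ with $\alpha=(-1)^{k-1}e^{\lambda L}$. Define $H:\R\to\C$ by
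\[
H(x)=\frac{e^{-\lambda x}}{1-1/\alpha}\quad(0\le x<L),\qquad H(x+L)=(-1)^{k-1}H(x).
\]
Take two disjoint $L$-periodic sets with $k$ points per period, and let $t_1<\dots<t_k$ and $t_1'<\dots<t_k'$ be consecutive points of each. We claim that
\begin{equation}\label{eq:warren}
(1-1/\alpha)\det\big(H(t_j'-t_l)\big)_{l,j=1}^k=e^{-\lambda\cdot(\text{occupied length of the second string})}\,\mathbf 1\{\text{the sets interlace}\}.
\end{equation}
Replacing $(t'_1,\dots,t'_k)$ by $(t_2',\dots,t_k',t_1'+L)$ does not change the determinant, so we may assume that all $t_j'$ lie in $(t_1,t_1+L)$. Then
\[
(1-1/\alpha)H(t_j'-t_l)=e^{-\lambda(t_j'-t_l)}\alpha^{-\mathbf 1\{t_j'<t_l\}}.
\]
If the sets do not interlace, two columns of the matrix $(\alpha^{-\mathbf 1\{t_j'<t_l\}})$ coincide. If they do, this matrix has $1/\alpha$ below the diagonal and $1$ elsewhere, so its determinant is $(1-1/\alpha)^{k-1}$. This proves \eqref{eq:warren}.

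Multiply \eqref{eq:warren} over the $n$ pairs of neighbouring strings, noting that string $n$ is string $0$ shifted by $\delta$. Integrating out strings $1,\dots,n-1$ with the Cauchy--Binet (Andr\'eief) identity gives
\[
\sum_\ell V\big(\ell\gamma+k\tilde\gamma\big)e^{-\lambda(\ell L+k\delta)}=\frac{(1-1/\alpha)^n}{k!}\int_{[0,L)^k}\det\big(H^{*n}(t_j+\delta-t_l)\big)\,dt_1\cdots dt_k,
\]
where convolutions are over one period. The Fourier series of $H^{*n}(x)$ is
\[
\frac1L\sum_{z:\ e^{Lz}=\alpha}e^{(z-\lambda)x}z^{-n}.
\]
It converges uniformly if $n\ge2$. If $n=1$, its symmetric partial sums converge boundedly off $L\Z$, and in particular at $x=\delta$. For a partial sum, the integral divided by $k!$ is $e_k$ of the numbers $e^{(z-\lambda)\delta}z^{-n}$. By dominated convergence,
\[
\sum_\ell(-1)^{(k-1)\ell}V(\ell\gamma+k\tilde\gamma)\alpha^{-\ell}=(1-1/\alpha)^n\,e_k\big(e^{\delta z}z^{-n}:e^{Lz}=\alpha\big).
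\]
This also holds for $k=0$. Multiply by $(-\beta)^{-k}$ and sum over $k$. Since $\varepsilon(\ell\gamma+k\tilde\gamma)=(-1)^{k\ell+k+\ell}$, we obtain
\begin{equation}\label{eq:string}
P(\chi)=(1-1/\alpha)^n\prod_{z:\ e^{Lz}=\alpha}\big(1-e^{\delta z}z^{-n}/\beta\big).
\end{equation}
The product converges locally uniformly; for $n=1$ this follows from the convergence of $\sum_{j\ge1}e^{\pm2\pi ij\delta/L}/j$. As $\alpha\to1$, the prefactor times the factor with $z\to0$ tends to $-L^n/\beta\neq0$.

\subsection{Changing the direction}
We now use \eqref{eq:string} to locate the zeros of $P$, and recover $P$ from its zeros.

\begin{proof}[Proof of Theorem \ref{thm:kast}]
Let $h\ne0$ and $0\le t<A$. Fix $\chi(\gamma)$ and put $x=1/\chi(\tilde\gamma)$. The term $\nu=(\Theta,N)$ of $P(\chi)$ has degree $(tN-h\Theta)/A$ in $x$. Among the $\nu$ with $V(\nu)\ne0$, this degree is smallest only at $\nu=0$ if $h<0$, and only at $\nu=(A,0)$ if $h>0$. The corresponding term is $\Pi_h$. Hence $Q(x)=P(\chi)/\Pi_h$ is entire and $Q(0)=1$.

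Since $V(\nu)\le A^N/N!$ and $0\le\Theta\le A$, for $|x|\ge1$ we have
\[
|Q(x)|\le M|x|^{|h|}\sum_{N\ge0}\frac{(M|x|^{t/A})^N}{N!}
\]
with $M$ independent of $x$. So $Q$ has order at most $t/A<1$. By Hadamard's theorem, $Q(x)=\prod(1-x/x_j)$, an absolutely convergent product over its zeros.

To find the zeros with their multiplicities, replace $\chi(\tilde\gamma)$ by $e^v\chi(\tilde\gamma)$. This multiplies $\chi(\Theta,N)$ by $e^{v(tN-h\Theta)/A}$, so each $z$ in \eqref{eq:string} moves to $z-vh/A$. The factor belonging to $z$ vanishes at $v=0$ exactly when $\chi=\chi_z$, and it then equals
\[
1-e^{-vtn/A}\big(1-vh/(Az)\big)^{-n}.
\]
This has a simple zero at $v=0$ if $tz\ne h$, and a double zero if $tz=h$. In both cases the order is the multiplicity of $z$ as a solution of $\chi_z(\gamma)=\chi(\gamma)$. The zeros of $Q$ are therefore the numbers $1/\chi_z(\tilde\gamma)$, as claimed.
\end{proof}

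\section{Volumes of bead configurations: an exact integral}\label{sec:exact}

The reflection $h\mapsto-h$ sends configurations of type $(\Theta,N)$ to configurations of type $(A-\Theta,N)$ on the reflected torus. This reflection, and the substitution $\gamma\mapsto-\gamma$, each replace $\Psi(\lambda)$ by $\Psi(-\lambda)$. They preserve $\|\gamma\|$, $|\cP(q)|$ and $\cN$ (the last up to a factor $2$ when $\tau=1/2$). Moreover, a shortest vector satisfies $\pi\rho|t|\le\|\gamma\|\le(2\pi N/\sqrt3)^{1/2}$, which gives $|t|<A$. We may therefore assume that
\[
\gamma=(t,-b),\qquad 0\le t<A,\qquad b\ge0 .
\]
In this section $\gamma,\tilde\gamma$ is any oriented basis of this form, with $\gamma$ not necessarily shortest, and $\psi,\Psi$ are defined by \eqref{eq:Psi}. Write $\nu=j_0\gamma+m\tilde\gamma$. Then $m=(tN+b\Theta)/A$ is a positive integer.

\subsection{A conformal map}
For $z\in\HH$ put
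\[
W(z)=tz+b\log z,\qquad \tilde W(z)=\tilde tz-\tilde h\log z .
\]
The Schwarz--Christoffel map $W$ takes $\HH$ conformally onto a domain $U$. This domain is $\HH$ if $b=0$, the strip $\{0<\im w<\pi b\}$ if $t=0$, and otherwise
\[
U=\HH\setminus\{s+i\pi b:s\le\sd\},\qquad \sd=b\log(b/t)-b.
\]
The function $f=\tilde W\circ W^{-1}$ satisfies
\[
f'(W(z))=\frac{\tilde tz-\tilde h}{tz+b},\qquad \im f'(W(z))=\frac{A\im z}{|tz+b|^2}>0 .
\]
Let $I=\{s:s+i\pi m\in U\}$. Then $I=\R$ unless $m=b$, in which case $I=(\sd,\infty)$. For $s\in I$ define
\[
z(s)=W^{-1}(s+i\pi m),\qquad g(s)=\frac1\pi\im f'(s+i\pi m),\qquad R(s)=|tz(s)+b|\sin\arg z(s),
\]
and let $r(s)$ be the distance from $s+i\pi m$ to $\partial U$. Put $g=0$ outside $I$. The conformal radius of $U$ at $s+i\pi m$ is $2R(s)$. The Koebe quarter theorem, the Schwarz lemma and Harnack's inequality thus give
\begin{equation}\label{eq:harnack}
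R/2\le r\le2R,\qquad |g'|\le2g/r .
\end{equation}
We have $r\ge\pi$ if $m\ne b$, and $r(s)=\min(s-\sd,\pi b)$ if $m=b$.

Parametrise $(0,A)\times(0,\infty)$ by $(\Theta',N')=\frac A\pi(\arg z,\im z)$ with $z\in\HH$. Then
\[
S=N'(1-\log|z|),\qquad \nabla S=(\re z,-\log|z|).
\]
The line $\nu+j\gamma$ corresponds to the curve $z(s)$, and $\nu$ itself corresponds to $z_0=z(s_0)$, say. Along the line, $\partial_jS=s$ and $\im\tilde W(z(s))=-\pi(j_0+j)$, so $dj/ds=-g<0$. For $s\in I$ the supremum defining $\psi(s)$ is therefore attained at $z(s)$, and
\begin{equation}\label{eq:psi}
\psi'(s)=j_0+\frac1\pi\im f(s+i\pi m),\qquad\psi''=g,\qquad\psi'(s_0)=0,\qquad\psi(s_0)=S(\nu).
\end{equation}

Suppose now that $m=b$, and put $a=A/(t\sqrt b)$. Writing $\phi=\pi-\arg z(s)$, we find $|z(s)|=b\phi/(t\sin\phi)$ and
\begin{equation}\label{eq:G}
s-\sd=bG(\phi),\qquad G(\phi)=1-\phi\cot\phi+\log\frac\phi{\sin\phi},\qquad \psi'(s)=\frac{a\sqrt b}\pi\,\phi-\frac Nb .
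\end{equation}
For $s\le\sd$ the supremum is approached at the endpoint $(A,0)$, so $\psi(s)=-sN/b$. Thus $\psi'$ is absolutely continuous across $\sd$. The Taylor series $G(\phi)=\phi^2/2+\cdots$ has nonnegative coefficients, and $G(\pi/2)>1$. Hence $g$ decreases on $I$, and $\phi\asymp b^{-1/2}$ with $\phi<\pi/2$ at $s=\sd+1$. It follows that
\begin{equation}\label{eq:tip}
g(\sd+1)\asymp\int_{\sd}^{\sd+1}g\asymp a .
\end{equation}

Call $s\in\R$ \textbf{regular} if $m\ne b$ or $s\ge\sd+1$. At a regular point $r\ge1$ and $R\ge1/2$.

\begin{lemma}\label{lem:reg}
If $\lambda$ is regular, then $g\asymp g(\lambda)$ on $[\lambda-\frac12,\lambda+\frac12]$, and
\[
\int_{\lambda-y}^{\lambda+y}g\le Cg(\lambda)e^{2y/3}\quad(y\ge0),\qquad \Psi''(\lambda)\asymp g(\lambda).
\]
If $m=b$ and $\lambda\le\sd+C$, then $\Psi''(\lambda)\le C'a$. In all cases $\Psi$ is holomorphic in $|\im\mu|<\pi$.
\end{lemma}

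\begin{proof}
By \eqref{eq:harnack}, $g\asymp g(\lambda)$ on the stated interval, and $g(s)\le Cg(\lambda)e^{2|s-\lambda|/\pi}$ for all regular $s$. With \eqref{eq:tip} and $2/\pi<2/3$ this gives the integral bound. Since $\kappa(s)\asymp e^{-|s|}$, the function $\Psi$ is finite and holomorphic in the strip, and $\Psi''(\lambda)=(g*\kappa)(\lambda)\asymp g(\lambda)$. If $m=b$ and $\lambda\le\sd+C$, then $\kappa(s-\lambda)\le C'\kappa(s-\sd-1)$ on $I$. So $\Psi''(\lambda)\le C'\Psi''(\sd+1)$, and $\Psi''(\sd+1)\asymp a$.
\end{proof}

In particular $\Psi''>0$. Also $\Psi'$ changes sign because $\psi'$ does, so $\lambda_*$ exists and is unique.

\subsection{The leading product}
Fix $\mu=\lambda+i\theta$ with $\lambda\in\R$ and $|\theta|<\pi$. If $b=0$, assume $\mu\neq0$. A \textbf{root} is a solution, counted with multiplicity, of
\[
X(z)=-e^\mu,\qquad\text{where } X(z)=(-1)^mz^be^{tz}.
\]
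Let $Y(z)=t|\im z|+b|\arg z|$, with $|\arg z|\le\pi$. A root with $\pm\im z\ge0$ satisfies
\begin{equation}\label{eq:label}
Y(z)-\pi m=2\pi x\pm\theta\qquad\text{for some }x\in\Z+\tfrac12 .
\end{equation}
Call it \textbf{inner} if $Y(z)<\pi m$ and \textbf{outer} if $Y(z)>\pi m$. Take $\chi(\gamma)=(-1)^{m+1}e^\mu$ in Theorem \ref{thm:kast}, and compare the coefficients of $\chi(\tilde\gamma)^{-m}$. This gives
\begin{equation}\label{eq:gen}
\sum_{j\in\Z}V(\nu+j\gamma)e^{-j\mu}=e^{j_0\mu}\,\Pi_{-b}\;e_m\big(\chi_z(\tilde\gamma):z\text{ a root}\big).
\end{equation}
The next lemma identifies one term of this sum exactly. It is the source of the logistic density in \eqref{eq:Psi}.

\begin{lemma}\label{lem:sea}
There are exactly $m$ inner roots, and
\begin{equation}\label{eq:sea}
e^{j_0\mu}\,\Pi_{-b}\prod_{z\ \mathrm{inner}}\chi_z(\tilde\gamma)=e^{\Psi(\mu)}.
\end{equation}
\end{lemma}

\begin{proof}
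\textbf{Case 1: $b\ge1$.} As $s\to+\infty$ the curve $z(s)$ goes to infinity. Its other end is at $0$, at $-b/t$ or at $\re z=-\infty$, according as $m<b$, $m=b$ or $m>b$. The inner roots are the roots in the region between this curve and its conjugate that contains the positive axis. If $t>0$ this region lies in a horizontal strip, and we cut it off at $|\re z|=M$. If $t=0$ it is a sector, $b\ge2$, and we cut it off at $|z|=M$.

On both curves $X=e^s$, so their contributions to the winding number of $X+e^\mu$ cancel. On the right cut, $|X|$ is large and $\arg X$ increases by $2\pi m$. On the left cut, if there is one, $|X|$ is small. Hence there are $m$ inner roots.

Let $F(z)=tz^2/2+bz$, so that $F'=zX'/X$. The residue of the form $F\,d\big(X/(X+e^\mu)\big)$ at a root $z$ is $-z$ times its multiplicity. On the two curves the form equals $F\kappa(s-\mu)\,ds$, and the cuts contribute $o(1)$ as $M\to\infty$. Therefore
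\[
\sum_{z\ \mathrm{inner}}z=\frac1\pi\int_I\im F(z(s))\,\kappa(s-\mu)\,ds .
\]
At the point $z=z(s)$ we have $j=(N-N')/b$ and $s=t\re z+b\log|z|$. So, for $s\in I$,
\[
\psi(s)+\frac{sN}b=N'\Big(1+\frac tb\re z\Big)=\frac A{\pi b}\im F(z(s)).
\]
The left side vanishes outside $I$. It follows that $b\Psi(\mu)=A\sum_{\mathrm{inner}}z-N\mu$.

Since $b\tilde\gamma+\tilde h\gamma=(A,0)$, every root satisfies $\chi_z(\tilde\gamma)^b=e^{Az}\big((-1)^{m+1}e^\mu\big)^{-\tilde h}$. As $N=m\tilde h-j_0b$, the two sides of \eqref{eq:sea} have the same $b$th power. Their ratio is continuous in $\mu$, hence constant. For large real $\mu$ the set of inner roots is invariant under conjugation and contains no negative number. Both sides are then positive, so the ratio is $1$.

\textbf{Case 2: $b=0$.} Here $\gamma=(L,0)$, $\tilde\gamma=(\delta,n)$, $m=k$ and $j_0=\ell$. The inner roots are $(\mu+2\pi il)/L$ for $l=-\frac{k-1}2,\dots,\frac{k-1}2$. By analyticity we may take $\mu=\lambda$ real. The logarithm of the left side of \eqref{eq:sea} is then $\lambda\Theta/L+N\log L-nJ_k(\lambda)$, where
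\[
J_k(\lambda)=\log\frac{\prod_l(\lambda+2\pi il)}{1+(-1)^ke^{-\lambda}}=\frac\lambda2+\log\Big((2\pi)^{k-1}\big|\Gamma\big(\tfrac{k+1}2+\tfrac{i\lambda}{2\pi}\big)\big|^2\Big).
\]
On the other side, $Lz(s)=s+i\pi k$ gives $\psi(s)=s\Theta/L+N\log L-nH_k(s)$, where
\[
H_k(s)=\frac1\pi\im(w\log w-w)\big|_{w=s+i\pi k}.
\]
We must show that $H_k*\kappa=J_k$. The function $\kappa$ has period $2\pi i$, and its principal part at $i\pi$ is $-(s-i\pi)^{-2}$. Shifting the contour by $2\pi i$ gives
\[
(H_{k+2}*\kappa-H_k*\kappa)(\lambda)=2\log|\lambda+i\pi(k+1)|=J_{k+2}(\lambda)-J_k(\lambda).
\]
As $k\to\infty$, both $(H_k*\kappa)(\lambda)$ and $J_k(\lambda)$ equal $k\log(\pi k)-k+\lambda/2+o(1)$, the latter by Stirling's formula. Hence they agree for all $k$.
\end{proof}

Every set of $m$ roots arises by exchanging some inner roots for equally many outer ones. Accordingly, define
\[
\cD(\mu)=\sum_B\ \prod_{z\in B\ \mathrm{outer}}\chi_z(\tilde\gamma)\prod_{z\in B\ \mathrm{inner}}\chi_z(\tilde\gamma)^{-1},
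\]
where $B$ runs over the finite sets of roots with equally many inner and outer elements. By \eqref{eq:gen} and \eqref{eq:sea}, for every real $\lambda$,
\begin{equation}\label{eq:exact}
V(\nu)=\frac1{2\pi}\int_{-\pi}^\pi e^{\Psi(\lambda+i\theta)}\,\cD(\lambda+i\theta)\,d\theta .
\end{equation}

\subsection{Energies of roots}
For every root, the point $(y_1,y_2)=(\re z,\log|z|)$ lies on the line $ty_1+by_2=\lambda$. We choose a base point on this line. If $\lambda\in I$, it is the point given by $z(\lambda)$. Otherwise it is the point with $y_2=\log(b/t)$, where $y_1\le-e^{y_2}$. Parametrise the line as the base point plus $v(-b,t)$, $v\in\R$. Then $|\chi_z(\tilde\gamma)|$ is a constant multiple of $e^{-Av}$.

Regard $Y$ as a function of $(y_1,y_2)$, and extend it continuously by constants to the two strictly convex regions $\{\pm y_1\ge e^{y_2}\}$. Outside these regions $dY/dv=A/\im f'>0$. Thus $Y$ is nondecreasing in $v$, and it equals $\pi m$ at $v=0$. This has two consequences. First, each sign and each $x$ in \eqref{eq:label} account for at most two roots. Second, inner roots have $v<0$ and outer roots have $v>0$.

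Define the \textbf{energy} of a root to be $E(z)=A|v|$, and put $\Delta(z)=|Y(z)-\pi m|$. The term $B$ of $\cD$ has modulus $\exp(-\sum_{z\in B}E(z))$, so
\begin{equation}\label{eq:Dbound}
|\cD-1|\le\prod_z\big(1+e^{-E(z)}\big)-1 .
\end{equation}

\begin{lemma}\label{lem:energy}
The following hold for every root.
\begin{enumerate}
\item If $\lambda\in I$, then $E\ge c\,g(\lambda)R(\lambda)\log(1+\Delta/R(\lambda))$.
\item If $m=b$ and $\lambda\le\sd+1$, then $\Delta\le C(\xi^{1/2}+\xi^2)e^{2\xi/\sqrt b}$, where $\xi=E/a$.
\item For every real $\lambda$, if $\Delta\ge1$ then $E\ge c\,\Psi''(\lambda)\log(1+\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $z$ by $\bar z$ and $\theta$ by $-\theta$ if necessary, assume $\im z\ge0$.

(1) Let $z_1=z(\lambda)$, $\varphi_1=\arg z_1$, $\varphi=\arg z$ and $M=|tz_1+b|$. Then $t\im z_1\le M$ and $b\sin\varphi_1\le M$. Put $\xi=E/(\pi g(\lambda)R(\lambda))$, so that $|v|=\xi\im z_1\sin\varphi_1/M$. Hence $t|v|\le\xi\sin\varphi_1$ and $tb|v|\le\xi M$.

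We have $\cos\varphi=(\re z_1-bv)e^{-tv}/|z_1|$. The derivative of this expression in $v$ is $-(b+t\re z_1-tbv)e^{-tv}/|z_1|$, so
\[
|\cos\varphi-\cos\varphi_1|\le\xi(1+\xi)e^\xi\sin^2\varphi_1 .
\]
For angles in $[0,\pi]$ we have $|\cos\varphi-\cos\varphi_1|\ge|\varphi-\varphi_1|\sin\varphi_1/\pi$. Therefore $|\log z-\log z_1|\le C\xi e^{2\xi}\sin\varphi_1$. For $\log z'$ on the segment from $\log z_1$ to $\log z$, it follows that
\[
|tz'+b|\le M+Ct|z_1|\xi e^{3\xi}\sin\varphi_1\le M(1+C\xi e^{3\xi}).
\]
Integrate $dW=(tz'+b)\,d\log z'$ along this segment. We get $\Delta\le CR\xi e^{C\xi}\le R(e^{C'\xi}-1)$, which is (1).

(2) Write $z=-(b/t)e^\zeta$, with $\zeta=y-i\phi$ and $0\le\phi\le\pi$. Then
\begin{equation}\label{eq:zeta}
W(z)=\sd+i\pi b+b(1+\zeta-e^\zeta),\qquad \cos\phi=\Big(1+y-\frac{\lambda-\sd}b\Big)e^{-y}.
\end{equation}
Let $\zeta_1$ correspond to $z(\lambda)$ if $\lambda>\sd$, and let $\zeta_1=0$ otherwise. Put $\phi_1=-\im\zeta_1$. By \eqref{eq:G}, $|\zeta_1|\le C/\sqrt b$. Also $|\re(\zeta-\zeta_1)|=t|v|=\xi/\sqrt b$. We claim that
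\[
|\cos\phi-\cos\phi_1|\le Cb^{-1}\xi(1+\xi)e^{\xi/\sqrt b}.
\]
For $\lambda>\sd$ this follows by differentiating the second formula of \eqref{eq:zeta} in $y$. For $\lambda\le\sd$ it follows from $0\le1-\cos\phi\le1-(1+y)e^{-y}$.

Since $|\phi-\phi_1|^2\le C|\cos\phi-\cos\phi_1|$, we get $|\zeta-\zeta_1|\le Cb^{-1/2}(\xi^{1/2}+\xi)e^{\xi/(2\sqrt b)}$. At $\zeta_1$ we have $\im W=\pi m$. So \eqref{eq:zeta} gives
\[
\Delta\le Cb\,|\zeta-\zeta_1|\,\big(|\zeta_1|+|\zeta-\zeta_1|\big)\,e^{\xi/\sqrt b},
\]
which implies (2).

(3) For regular $\lambda$, use (1), Lemma \ref{lem:reg}, the bound $R\ge1/2$, and the fact that $R\log(1+\Delta/R)$ increases with $R$. For other $\lambda$, (2) gives $\xi\ge c\log(1+\Delta)$ when $\Delta\ge1$, and Lemma \ref{lem:reg} gives $a\ge c\Psi''(\lambda)$.
\end{proof}

\section{Uniform asymptotics: proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $\gamma$ is a shortest vector, and we write
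\[
\sigma^2=\Psi''(\lambda_*),\qquad u=\im\omega=\pi g(s_0)\ge\sqrt3/2,\qquad R_0=R(s_0)=\|\gamma\|\sin\pi\tau .
\]
Note that $uR_0^2=\pi N\sin^2\pi\tau$. We evaluate \eqref{eq:exact} at $\lambda=\lambda_*$, treating separately narrow tori, where $R_0$ is bounded, and wide tori, where it is large.

\subsection{The saddle point}

\begin{lemma}\label{lem:saddle}
If $s_0$ is regular, then $|\lambda_*-s_0|\le C$, $\ \sigma^2\asymp\Psi(\lambda_*)-S(\nu)\asymp u$, and $\cN\asymp uR_0^2$. Otherwise $d=N/b$ and $\sigma^2\asymp\cN\le Cu$.
\end{lemma}

\begin{proof}
Let $s$ be regular and $x\ge1$. By Lemma \ref{lem:reg},
\begin{equation}\label{eq:shift}
\Psi'(s+x)-\psi'(s)=\int\big(\psi'(s+y)-\psi'(s)\big)\kappa(y-x)\,dy\ge(c-Ce^{-x})g(s).
\end{equation}
Here $c$ comes from $y\ge1$ and $Ce^{-x}$ from $y<0$. Likewise $\Psi'(s-x)-\psi'(s)\le-(c-Ce^{-x})g(s)$.

Suppose $s_0$ is regular. Taking $s=s_0$ gives $|\lambda_*-s_0|\le C$. As $|\kappa'|\le\kappa$, it follows that $\sigma^2\asymp\Psi''(s_0)\asymp u$. Lemma \ref{lem:reg} also gives $\Psi(s_0)\le S(\nu)+Cu$. Conversely, $\psi\ge S(\nu)$ everywhere and $\psi\ge S(\nu)+cu$ outside $[s_0-\frac12,s_0+\frac12]$. Since $\kappa\le1/4$, we get $\Psi\ge S(\nu)+cu$. Finally,
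\[
\|\bar\nu\|=N|\pi\bar\tau\cot\pi\bar\tau-1+i\pi\bar\tau|\le CN\sin\pi\tau .
\]
As $\|\gamma\|\le\|\bar\nu\|/d$, we have $\frac12\le R_0\le CN\sin^2(\pi\tau)/d$. Hence $\cN\asymp N\sin^2\pi\tau\asymp uR_0^2$.

Suppose $s_0$ is not regular. Then $m=b$, which says that $(A,0)-\nu=(N/b)\gamma$. By \eqref{eq:G}, $bG(\pi(1-\tau))<1$, so $\tau>1/2$ and $b\sin^2\pi\tau\le2$. Hence $d=N/b$ and $\cN\asymp d$. Taking $s=\sd+1$ in \eqref{eq:shift}, where $\psi'(s)>0$, gives $\lambda_*\le\sd+C$. Therefore $\kappa(s-\lambda_*)\asymp(1+e^{s-\lambda_*})^{-1}$ on $I$, and
\[
\sigma^2\asymp\int_I\frac{g(s)\,ds}{1+e^{s-\lambda_*}}=\Psi'(\lambda_*)+d=d .
\]
By Lemma \ref{lem:reg}, \eqref{eq:tip} and the monotonicity of $g$, we also have $\sigma^2\le Ca\le Cg(s_0)\le Cu$.
\end{proof}

Put $p(s)=(1+e^{s-\lambda_*})^{-1}$, so that $p(1-p)=\kappa(s-\lambda_*)$. Integrating $\Psi''=g*\kappa$ twice gives
\[
\Psi(\lambda_*+i\theta)-\Psi(\lambda_*)=\int g(s)\big\{\log(1-p+pe^{i\theta})-i\theta p\big\}\,ds.
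\]
Since $|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)$, we obtain
\begin{equation}\label{eq:decay}
\re\Psi(\lambda_*+i\theta)-\Psi(\lambda_*)\le-c\sigma^2\theta^2\qquad(|\theta|<\pi).
\end{equation}
We shall also use the following consequence of Taylor's formula: if $\Phi=\Phi_0+\Phi_1+\Phi_2$, then
\begin{equation}\label{eq:taylor}
\big|e^\Phi-e^{\Phi_0}(1+\Phi_1)\big|\le\big(|\Phi_2|+|\Phi_1|^2+|\Phi_2|^2\big)\max\big(|e^\Phi|,|e^{\Phi_0}|\big).
\end{equation}

\subsection{Narrow tori}

\begin{lemma}\label{lem:narrow}
If $\sigma^2\ge C$, then $V(\nu)=e^{\Psi(\lambda_*)}(2\pi\sigma^2)^{-1/2}(1+O(\sigma^{-2}))$.
\end{lemma}

\begin{proof}
By \eqref{eq:label}, boundedly many roots have $\Delta<1$, and none do if $|\theta|\le2$. So \eqref{eq:Dbound} and Lemma \ref{lem:energy}(3) give $\cD=O(1)$ for all $\theta$, and $\cD=1+O(e^{-c\sigma^2})$ for $|\theta|\le2$. By \eqref{eq:decay}, the range $|\theta|>2$ contributes $O(e^{\Psi(\lambda_*)-c\sigma^2})$ to \eqref{eq:exact}.

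For $|\theta|\le2$, the first two derivatives of $\kappa$ at $s-i\theta$ are $O(\kappa(s))$. Hence
\[
\Psi(\lambda_*+i\theta)-\Psi(\lambda_*)=-\sigma^2\theta^2/2+\Phi_1+O(\sigma^2\theta^4),
\]
where $\Phi_1=O(\sigma^2|\theta|^3)$ is odd in $\theta$. Apply \eqref{eq:taylor} and \eqref{eq:decay}. The odd term integrates to zero, and the error integrates to $O(\sigma^{-3})$.
\end{proof}

\subsection{Wide tori}
Now $\sigma^2$ may be bounded, and all of $\cD$ contributes. A symmetry between inner and outer roots cancels the first-order error.

\begin{lemma}\label{lem:wide}
There is a universal $K$ such that, if $R_0\ge K$, then \eqref{eq:main} holds with relative error $O(1/(uR_0^2))$. Moreover $\sigma^2=\frac u\pi(1+O(R_0^{-2}))$ and
\begin{equation}\label{eq:expansion}
\Psi(\lambda_*)=S(\nu)+\frac{\pi u}6+\frac{\pi^4}{360}\Big(7g''-\frac{5g'^2}g\Big)(s_0)+O(uR_0^{-4}).
\end{equation}
\end{lemma}

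\begin{proof}
Let $r=r(s_0)\asymp R_0$. For large $K$ the point $s_0$ is regular, so $|\lambda_*-s_0|\le C$.

\textbf{Step 1: the function $\Psi$.} The function $f'$ has positive imaginary part in the disc of radius $r$ about $s_0+i\pi m$, and equals $\omega$ at the centre. By the Herglotz representation, in the concentric disc of radius $r/2$ we have
\begin{equation}\label{eq:herglotz}
\im f'\asymp u,\qquad |f^{(j+1)}|\le C_ju/r^j\quad(j\ge1).
\end{equation}
Thus $g$ extends holomorphically to $|s-s_0|\le r/2$, with $|g^{(j)}|\le C_ju/r^j$.

The density $\kappa$ is even, with second and fourth moments $\pi^2/3$ and $7\pi^4/15$. Expand $\psi$ by Taylor's formula within distance $r/4$ of $\lambda$, and use Lemma \ref{lem:reg} beyond that. For $|\lambda-s_0|\le C$ and $j=0,1,2$, we get
\[
\Psi^{(j)}(\lambda)=\psi^{(j)}(\lambda)+\frac{\pi^2}6\psi^{(j+2)}(\lambda)+\frac{7\pi^4}{360}\psi^{(j+4)}(\lambda)+O(u/r^{j+4}).
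\]
In particular $\Psi'(s_0)=\frac{\pi^2}6g'(s_0)+O(u/r^3)$, so $\lambda_*-s_0=O(1/r)$. Between $s_0$ and $\lambda_*$ we then have $\Psi''=\frac u\pi(1+O(r^{-2}))$. This gives the estimate of $\sigma^2$. It also gives
\[
\Psi(\lambda_*)=\Psi(s_0)-\frac{\Psi'(s_0)^2}{2g(s_0)}\big(1+O(r^{-2})\big),
\]
which is \eqref{eq:expansion}. With $w_*=\lambda_*+i\pi m$, we further obtain
\begin{equation}\label{eq:star}
\psi'(\lambda_*)=O(u/r),\qquad f'(w_*)=\omega+O(u/r^2).
\end{equation}

Next we show that, uniformly in $|\theta|<\pi$,
\begin{equation}\label{eq:third}
\Psi'''(\lambda_*+i\theta)=O(u/r),\qquad\Psi''''(\lambda_*+i\theta)=O(u/r^2).
\end{equation}
By symmetry take $\theta\ge0$. Let $g_1$ be the first-order Taylor polynomial of $g$ at $\lambda_*$, so that $\Psi''(\mu)=g_1(\mu)+\int(g-g_1)(s)\kappa(s-\mu)\,ds$. Replace $[\lambda_*-1,\lambda_*+1]$ by the upper semicircle. The new contour stays at distance at least $1$ from the poles, so $\kappa$ and its first two derivatives are $O(e^{-|\re s-\lambda_*|})$ on it. By \eqref{eq:herglotz} and Lemma \ref{lem:reg}, the integral and its first two $\mu$-derivatives are $O(u/r^2)$. This proves \eqref{eq:third}.

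\textbf{Step 2: far roots.} Call a root \emph{near} if $|x|\le r/20$ in \eqref{eq:label}, and \emph{far} otherwise. For each such $x$ and each sign there is exactly one root. The corresponding values of $\chi_z(\tilde\gamma)$ are
\[
\exp f\big(w_*+i(2\pi x+\theta)\big)\qquad\text{and}\qquad\overline{\exp f\big(w_*+i(2\pi x-\theta)\big)},
\]
and by \eqref{eq:herglotz} the energies are at least $cu|2\pi x\pm\theta|$. Far roots have $\Delta\ge r/4$, so Lemma \ref{lem:energy}(1) gives
\[
\sum_{z\ \mathrm{far}}e^{-E(z)}\le C\sum_{l\ge r/5}(1+cl/r)^{-cur}\le Ce^{-c'ur}
\]
when $K$ is large. The terms of $\cD$ that involve a far root therefore sum to $O(e^{-cur})$, which is $O(u^{-3/2}r^{-2})$.

\textbf{Step 3: near roots.} The other terms are indexed by pairs $B=(B^+,B^-)$ of subsets of $(\Z+\frac12)\cap[-r/20,r/20]$ such that
\[
j:=\sum_{x\in B^+}\sgn x=-\sum_{x\in B^-}\sgn x .
\]
Write $|B^\pm|=\sum_{x\in B^\pm}|x|$ and $|B|=|B^+|+|B^-|$. Let $e^{\Phi}$ be the term $B$ of $e^{\Psi(\lambda_*+i\theta)-\Psi(\lambda_*)}\cD$. By \eqref{eq:psi}, the constant terms $f(w_*)$ and $\overline{f(w_*)}$ contribute the factor $e^{2\pi ij\psi'(\lambda_*)}$. Taylor expansion, with \eqref{eq:herglotz}--\eqref{eq:third}, then lets us take $\Phi=\Phi_0+\Phi_1+\Phi_2$, where
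\begin{align*}
\Phi_0&=-\frac{u\theta^2}{2\pi}-2uj\theta+2\pi i\omega|B^+|-2\pi i\bar\omega|B^-|,\\
\Phi_1&=-\frac i6\Psi'''(\lambda_*)\theta^3+2\pi ij\psi'(\lambda_*)\\
&\qquad-\frac{f''(w_*)}2\sum_{x\in B^+}\sgn(x)(2\pi x+\theta)^2-\frac{\overline{f''(w_*)}}2\sum_{x\in B^-}\sgn(x)(2\pi x-\theta)^2 .
\end{align*}
For nonempty $B$ we have $|B|\geq1$, $\ \Phi_1=O(u|B|^2/r)$ and $\Phi_2=O(u|B|^3/r^2)$. For empty $B$ we use $\Phi_0=-\sigma^2\theta^2/2$ instead; then $\Phi_1=O(u|\theta|^3/r)$ and $\Phi_2=O(u\theta^4/r^2)$.

By \eqref{eq:decay} and Step 2, both $\re\Phi$ and $\re\Phi_0$ are at most $-cu(\theta^2+\sum_B|2\pi x\pm\theta|)$. We have $|2\pi x\pm\theta|\ge\pi|x|$ unless $|x|=1/2$ and $|\theta|>\pi/2$. So both are at most $-cu(\theta^2+|B|)$. Since $u\ge\sqrt3/2$,
\[
\sum_{B\ne\varnothing}u^2|B|^6e^{-cu|B|}\le Ce^{-c'u},\qquad\int(u\theta^4+u^2\theta^6)e^{-cu\theta^2}d\theta\le Cu^{-3/2}.
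\]
By \eqref{eq:taylor}, replacing each $e^\Phi$ by $e^{\Phi_0}(1+\Phi_1)$ thus changes the integral over $\theta$ by $O(u^{-3/2}r^{-2})$ in total. The involution $(B^\pm,\theta)\mapsto(-B^\pm,-\theta)$ fixes $\Phi_0$ and negates $\Phi_1$, so the terms $e^{\Phi_0}\Phi_1$ cancel. In the remaining sum we may drop the restriction $|x|\le r/20$, at a cost $O(e^{-cur})$.

\textbf{Step 4: summation.} By the Jacobi triple product identity, the sum of $e^{2\pi i\omega|B^+|}$ over finite $B^+\subset\Z+\frac12$ with $\sum\sgn x=j$ is $e^{\pi i\omega j^2}\cP(q)$. Had we used $u/\pi$ in place of $\sigma^2$ for empty $B$ as well, $\frac1{2\pi}\int\sum_Be^{\Phi_0}d\theta$ would equal
\[
\frac{|\cP(q)|^2}{2\pi}\sum_{j\in\Z}\int_{-\pi}^\pi e^{-u(\theta+2\pi j)^2/(2\pi)}\,d\theta=\frac{|\cP(q)|^2}{\sqrt{2u}} .
\]
Restoring $\sigma^2$ adds $(2\pi\sigma^2)^{-1/2}-(2u)^{-1/2}+O(e^{-cu}r^{-2})$. Since $|\cP(q)|^2=1+O(e^{-cu})$, we conclude that
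\[
V(\nu)e^{-\Psi(\lambda_*)}=\frac{|\cP(q)|^2}{\sqrt{2\pi\sigma^2}}+O(u^{-3/2}r^{-2}).
\]
As $|\cP(q)|\asymp1$ and $\sigma^2\asymp u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $R_0\ge K$, combine Lemma \ref{lem:wide} with the relation $\cN\asymp uR_0^2$ from Lemma \ref{lem:saddle}. If $R_0<K$, both cases of Lemma \ref{lem:saddle} give $\sigma^2\ge c\cN$ and $u\ge c\cN$. Then $|\cP(q)|^2=1+O(e^{-c\cN})$, and Lemma \ref{lem:narrow} completes the proof.
\end{proof}

\section{The dilute scaling limit: proof of Theorem \ref{thm:dilute}}\label{sec:dilute}

In this section constants may depend on the bound on $\cN$. Put $b=N/d$ and $t=A\bar\tau/d$. Then $b\to\infty$, and $a=A/(t\sqrt b)=d/(\bar\tau\sqrt b)\ge c$. We start with a lower bound, which will turn an additive error into a relative one.

\begin{lemma}\label{lem:lower}
For large $N$ we have $V(\nu)\ge c\,a^d(e\bar\tau/\rho)^N$.
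\end{lemma}

\begin{proof}
By reflection, assume $\tau=\bar\tau$. For $(x,y)\in\Z^2$, place a bead on string $x-y$ at position $(\tau x+(1-\tau)y)/\rho$. These beads form a lattice. It contains $\Lambda$, because $\rho t'-\tau h'=(Nt'-\Theta h')/A$ is an integer for all $(t',h')\in\Lambda$. The beads with $0\le x<b$ and $0\le y<d$ represent the $N$ classes modulo $\Lambda$.

Move each class by less than $1/(4\rho)$, keeping the positions increasing in $x$. They remain increasing in $y$, since $1-\tau\ge1/2$. So we obtain a configuration of type $\nu$, and different displacements give different configurations.

The $d$ rows can be moved independently. In each row, move the bead with $x=0$ by less than $1/(8\rho)$. Then place the next $b-1$ beads, in order, in the following interval of length $t$. These choices have volume $t^{b-1}/(4\rho(b-1)!)$. All displacements are less than $1/(4\rho)$ provided the relative positions $0<U_1<\dots<U_{b-1}<1$ satisfy
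\[
\sqrt b\,\max_x|U_x-x/b|<a/(8d).
\]
By Kolmogorov's theorem, for uniform order statistics the left side converges in law to the maximum modulus of a Brownian bridge. This limit is below any given positive level with positive probability. Each row therefore contributes a volume of at least $c\,t^b/(\tau\,b!)\ge c\,a\,(e\tau/\rho)^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}]
By reflection, assume now that $\tau>1/2$. Apply Section \ref{sec:exact} with $\gamma=\bar\nu/d=(t,-b)$, for which $m=b$. We may take the basis to be oriented, with $\vartheta\in[0,1)$. Passing to a subsequence, we may assume that $d$ is constant, that $\vartheta$ converges, and that $a$ converges in $(0,\infty]$. We use \eqref{eq:exact} on the segment $\sd+\mu$, where $\mu=-\log(2+a)+i\theta$.

Let $\phi(x)$ solve $bG(\phi)=x$. By \eqref{eq:G},
\begin{equation}\label{eq:Psitip}
\Psi(\sd+\mu)=\psi(\sd)-d\mu+\frac a\pi\int_0^\infty\frac{\sqrt b\,\phi(x)}{1+e^{x-\mu}}\,dx,\qquad \psi(\sd)=-d\sd=N\log(e\bar\tau/\rho).
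\end{equation}
We have $\sqrt b\,\phi(x)\le\sqrt{2x}$ and $\sqrt b\,\phi(x)\to\sqrt{2x}$, while $|1+e^{x-\mu}|\ge ae^x$. By dominated convergence, the integral term in \eqref{eq:Psitip} is bounded, and it equals
\[
\frac a\pi\int_0^\infty\frac{\sqrt{2x}\,dx}{1+e^{x-\mu}}+o(1)=-\frac a{\sqrt{2\pi}}\mathrm{Li}_{3/2}(-e^\mu)+o(1).
\]

We claim that $\cD(\sd+\mu)$ and $D_{a,\vartheta}(\mu)$ are uniformly bounded, and that their difference tends to $0$ for each $|\theta|<\pi$. For large $b$, Lemma \ref{lem:energy}(2) gives $\Delta\le Ce^{E/2}$, so $e^{-E}\le\min(1,C\Delta^{-2})$. Also $\re\sqrt{-2(\mu+2\pi ix)}\ge|2\pi x+\theta|^{1/2}$. These bounds give the boundedness, and they allow us to pass to the limit term by term. If $a\to\infty$, then every energy tends to infinity by Lemma \ref{lem:energy}(2), and both functions tend to $1$.

Suppose instead that $a$ has a finite limit. Write each root as $z=-(b/t)e^\zeta$ with $|\im\zeta|\le\pi$. Then, for some $x\in\Z+\frac12$,
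\[
b(1+\zeta-e^\zeta)=\mu+2\pi ix,\qquad\chi_z(\tilde\gamma)=\mathrm{const}\cdot e^{2\pi i\vartheta x-a\sqrt b\,\zeta}.
\]
The second formula uses $\vartheta b+\tilde h=A/t$. The constant is the same for all roots, so it cancels in $\cD$. The root is inner exactly when $\re\zeta<0$.

In the strip $|\im\zeta|\le\pi$, the function $1+\zeta-e^\zeta$ tends to infinity with $\zeta$. It vanishes only at $\zeta=0$, which corresponds to the tip of the slit in $U$, and there it behaves as $-\zeta^2/2$. Hence, for fixed $x$ and large $b$, there are exactly two roots, and they satisfy
\[
\sqrt b\,\zeta=\pm\sqrt{-2(\mu+2\pi ix)}+o(1).
\]
These give the two factors indexed by $x$ in the definition of $D_{a,\vartheta}$, which proves the claim.

As $|e^{-d\mu}|=(2+a)^d\asymp a^d$, we obtain
\[
V(\nu)=(e\bar\tau/\rho)^N\big(\mathcal B_d(a,\vartheta)+o(a^d)\big),\qquad\mathcal B_d(a,\vartheta)=O(a^d).
\]
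Lemma \ref{lem:lower} completes the proof.
\end{proof}

\section{The free energy: proofs of Corollaries \ref{cor:eta} and \ref{cor:free}}\label{sec:cor}

On $\T_n$ the lattice is $\Z\times n\Z$ and $z_0=n\omega_0$. The vectors $(0,n)$ and $(1,0)$ have norms $n$ and $\pi k/\sin\pi\tau$, and any lattice vector with $t\ne0$ has norm at least $\pi k$. Thus
\begin{equation}\label{eq:sys}
\min(n,\pi k)\le\|\gamma\|\le\min(n,\pi k/\sin\pi\tau).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:eta}]
We have $e^{\pi u/6}|\cP(q)|^2=|\eta(\omega)|^{-2}$. By Lemma \ref{lem:wide}, the exponent in the last factor of \eqref{eq:eta} is therefore
\begin{equation}\label{eq:err}
\frac{\pi^4}{360}\Big(7g''-\frac{5g'^2}g\Big)(s_0)+O\big(uR_0^{-4}+R_0^{-2}\big).
\end{equation}
By \eqref{eq:herglotz} this is $O(u/R_0^2)$, which proves \eqref{eq:eta}.

On $\T_n$, the numbers $\omega$ and $\omega_0$ are related by $SL_2(\Z)$, under which $\sqrt{\im\omega}\,|\eta(\omega)|^2$ is invariant. Hence \eqref{eq:err} equals $\mathcal E_{n,k,\ell}$, and \eqref{eq:sys} gives the stated bound. If $k/n$ tends to $0$ or $\infty$, then $u\to\infty$, and the remainder in \eqref{eq:err} is $o(u/R_0^2)$.

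If $k/n\to\infty$, then $\gamma=(0,-n)$ and $g(s)=(k/n)e^{(s-s_0)/n}$. So $7g''-5g'^2/g=2k/n^3$ at $s_0$.

If $k/n\to0$, then $\gamma=(1,0)$, $\ g(s)=nk/(s^2+\pi^2k^2)$ and $s_0=\pi k\cot\pi\tau$. So
\[
\Big(7g''-\frac{5g'^2}g\Big)(s_0)=\frac{n\sin^4\pi\tau}{\pi^4k^3}\,(36\cos^2\pi\tau-14).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
The difference in the statement is $(\log V(\nu)-S(\nu))/N$. Put $M=\min(n,k/\sin\pi\tau)$. It suffices to prove the equivalence along subsequences of the following three kinds.

First, suppose $\cN$ is bounded. Then $\bar\tau\to0$, so $M\to\infty$. Also $c\le a\le C\sqrt N$ and $N\log(\pi\bar\tau/\sin\pi\tau)=O(1)$. Theorem \ref{thm:dilute} gives $\log V-S=O(\log N)$, so both conditions hold.

In the other two cases $\cN\to\infty$. Theorem \ref{thm:main} and Lemma \ref{lem:saddle} then give $\log V=\Psi(\lambda_*)+O(\log N)$.

Second, suppose $s_0$ is regular. Then $(\Psi(\lambda_*)-S)/N\asymp\|\gamma\|^{-2}$ by Lemma \ref{lem:saddle}. By \eqref{eq:sys} and $\|\gamma\|\sin\pi\tau\ge1/2$, we have $\sqrt M\le\|\gamma\|\le\pi M$. The two conditions are thus equivalent.

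Third, suppose $s_0$ is not regular. Then $\gamma$ is neither horizontal nor vertical. Any two independent lattice vectors have norms whose product is at least $\pi N$. So $(1,0)$ and $(0,n)$ have norms at least $\sqrt{\pi N}$, and $M\to\infty$. Moreover $t\ge1$ and $b\ge n=A$, so $a\le\sqrt b$. Formula \eqref{eq:Psitip}, which holds throughout $|\im\mu|<\pi$, and the bound $|\psi'|\le d$ on $[\sd,s_0]$ give
\[
S\le\Psi(\lambda_*)\le\Psi(\sd)\le\psi(\sd)+Ca\le S+d+C\sqrt b .
\]
Since $N=db$ and $b\to\infty$, both conditions hold again.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aff} I. Affleck, \emph{Universal term in the free energy at a critical point and the conformal anomaly}, Phys. Rev. Lett. 56 (1986).
\bibitem{BL} J. Baik and Z. Liu, \emph{Fluctuations of TASEP on a ring in relaxation time scale}, Comm. Pure Appl. Math. 71 (2018).
\bibitem{BCN} H. W. J. Bl\"ote, J. L. Cardy and M. P. Nightingale, \emph{Conformal invariance, the central charge, and universal finite-size amplitudes at criticality}, Phys. Rev. Lett. 56 (1986).
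\bibitem{Bou} C. Boutillier, \emph{The bead model and limit behaviors of dimer models}, Ann. Probab. 37 (2009).
\bibitem{BdT} C. Boutillier and B. de Tili\`ere, \emph{Loop statistics in the toroidal honeycomb dimer model}, Ann. Probab. 37 (2009).
\bibitem{Dan} H. E. Daniels, \emph{Saddlepoint approximations in statistics}, Ann. Math. Statist. 25 (1954).
\bibitem{DL} B. Derrida and J. L. Lebowitz, \emph{Exact large deviation function in the asymmetric exclusion process}, Phys. Rev. Lett. 80 (1998).
\bibitem{Dub} J. Dub\'edat, \emph{Dimers and analytic torsion I}, arXiv:1110.2808.
\bibitem{J} S. G. G. Johnston, \emph{Continuous Kasteleyn theory for the bead model}, arXiv:2207.13538.
\bibitem{J2} S. G. G. Johnston, \emph{Beads on the torus via scaling limits of dimer matchings}, arXiv:2208.00839.
\bibitem{JP} S. G. G. Johnston and J. Prochno, \emph{The macroscopic shape of Gelfand--Tsetlin patterns and free probability}, arXiv:2410.10754.
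\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006).
\bibitem{KSW} R. W. Kenyon, N. Sun and D. B. Wilson, \emph{On the asymptotics of dimers on tori}, arXiv:1310.2603.
\bibitem{MOW} A. P. Metcalfe, N. O'Connell and J. Warren, \emph{Interlaced processes on the circle}, arXiv:0804.3142.
\bibitem{ST} D. Shlyakhtenko and T. Tao, \emph{Fractional free convolution powers}, Indiana Univ. Math. J. 71 (2022).
\bibitem{Sun} W. Sun, \emph{Dimer model, bead model and standard Young tableaux: finite cases and limit shapes}, arXiv:1804.03414.
\bibitem{War} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. 12 (2007).
\end{thebibliography}

\end{document}
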